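\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{Explicit Subspace Evasive Sets via Cramer's Rule}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset of $\F_q^n$ is $(r,c)$ subspace evasive when no affine subspace of
dimension at most $r$ contains more than $c$ of its points. For constant $r$ and
$\eps$, Brakensiek, Chen, Cheraghchi, Goyal, Guruswami, Putterman and Zhang
(2026) explicitly constructed such sets of size $q^{(1-\eps)n}$ with
$c=O(\min(r^2/\eps,\,r\log(r/\eps)/\eps))$. Their proof relies on explicit
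subspace designs and on a list-recovery theorem for them.

We give a short elementary proof of their theorem, with the stronger bound
$c\le 6r/\eps$. The set is the graph of a single explicit polynomial over an
extension field. Its analysis consists of interpolation, Cramer's rule, and a
count of monomials.
\end{abstract}

\section{Introduction}

This note concerns explicit point sets that are large but meet every
low-dimensional subspace in few points. Call $A\subseteq\F_q^n$ an
\emph{$(r,c)$ subspace evasive set} if $|A\cap U|\le c$ for all affine subspaces
$U$ with $\dim U\le r$. Pudl\'ak and R\"odl~\cite{PR04} introduced these sets to
build bipartite Ramsey graphs, and Guruswami~\cite{Gur11} used them to reduce the
list size of folded Reed--Solomon codes.

For constant $r$ and $\eps$, a random set of size $q^{(1-\eps)n}$ achieves
$c=O(r/\eps)$~\cite{Gur11}. Sudakov and Tomon~\cite{ST24} proved that this order
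is best possible when $\eps<1/20$ and $r\ge2\log_2(1/\eps)$. The explicit sets of
Dvir and Lovett~\cite{DL12} and of Ben-Aroya and Shinkar~\cite{BS14} have $c$
exponential in $r$. Recently, Brakensiek et al.~\cite{BCC26} reached
\begin{equation}\label{eq:old}
c=O\bigl(\min(r^2/\eps,\ r\log(r/\eps)/\eps)\bigr)
\end{equation}
by drawing on a substantial body of coding theory.

\begin{question}
Can the bound \eqref{eq:old} be proved directly, from first principles?
\end{question}

It can, and the direct argument matches the random construction.

\begin{theorem}[Main Theorem, informal, see Theorem~\ref{thm:main}]
Fix $r\ge1$ and $\eps\in(0,1)$. For every sufficiently large $n$ and every prime
power $q$, there is an explicit $(r,6r/\eps)$ subspace evasive set in $\F_q^n$
with at least $q^{(1-\eps)n}$ points.
\end{theorem}

The authors of~\cite{BCC26} also announce, without a construction or proof, that
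GPT-6 obtained $c=O(r/\eps)$ by a method different from theirs. To our knowledge
that argument has not appeared. We therefore cannot compare it with ours, and we
claim no priority for the bound itself.

\subsection{Our Results and Techniques}

View $\F_q^n$ as $K^{m+1}$, where $m\approx1/\eps$ and $K$ is an extension of
$\F_q$. Our set is the graph of a polynomial $f\colon K^m\to K$, so it has rate
$m/(m+1)$. The points of an $r$-dimensional affine $\F_q$-subspace have all their
$K$-coordinates in a single $\F_q$-subspace $W\subseteq K$ of dimension at most
$(r+1)(m+1)$. We show that at most $(r+1)(m+1)$ points of the graph lie in
$W^{m+1}$.

\paragraph{Key Idea: Solving for the Coefficients.}
As motivation, imagine that the $M$ coefficients of $f$ were algebraically
independent over $\F_q$. Any $d$ points of the graph give $d$ linear equations in
these coefficients, and the equations are independent if $f$ has enough
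monomials. Solving them expresses all $M$ coefficients as rational functions of
$M-d$ of them and a basis of $W$. Hence $M\le M-d+\dim W$, that is, $d\le\dim W$.

A finite field has no algebraically independent elements. However, the rational
functions above have bounded degree, so independence up to bounded degree is
enough. If $\alpha$ generates $K$ and $E$ is a large constant, the powers
$\alpha,\alpha^E,\alpha^{E^2},\dots$ provide it.

\paragraph{The Building Blocks.}
The proof in~\cite{BCC26} composes a code with a small evasive set found by the
method of conditional expectations. The code comes from one of three
constructions of subspace designs or rank condensers~\cite{GK16,GGH26,GRSZ26},
depending on the regime. The near-linear bound in \eqref{eq:old} also needs a
list-recovery theorem obtained from discrete Brascamp--Lieb
inequalities~\cite{BCDZ25}. We use none of these. Our proof of evasiveness cites
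nothing beyond Cramer's rule, and the running time uses only the standard
algorithm for constructing a finite field. The price is that our threshold for
``sufficiently large $n$'' is doubly exponential in $1/\eps$. The main theorem
of~\cite{BCC26} treats $r$ and $\eps$ as constants and specifies no threshold,
so this does not affect the statement.

\paragraph{Implications for List-recovery.}
Section~5 of~\cite{BCC26} uses evasive sets as a black box, so ours can be
substituted there. For example, the list size of their folded Reed--Solomon
subcodes drops from $O(\frac{\ell}{\eps^2}\log\frac{\ell}{\eps})$ to
$O(\ell/\eps^2)$.

\subsection{Related Work}

\paragraph{Evasive Sets from Polynomials.}
Guruswami and Wang~\cite{GW13} obtained evasive sets from random polynomials over
an extension field, and the sets in~\cite{BCC26} are graphs of functions. Sudakov
and Tomon~\cite{ST24} and Lim, Nie and Zeng~\cite{LNZ25} prove existence results
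with random or generic polynomials. Our comparison of $d$ with $\dim W$ is an
algebraic version of the parameter count behind such existence proofs. The sets
of Dvir and Lovett~\cite{DL12} are defined by explicit polynomials, but their
analysis goes through B\'ezout's theorem, which gives an exponential bound.

\paragraph{Shoup--Smolensky Dimension.}
The last step of our proof is borrowed from algebraic complexity. Replacing
generic coefficients by rapidly growing powers goes back to Kronecker's
substitution and to Strassen's hard polynomials~\cite{Str74}. Comparing the span
of products of the coefficients with the span of monomials in a few parameters is
the method of Shoup and Smolensky~\cite{SS96}. Kumar and Volk~\cite{KV19} apply it
over finite fields, as we do, using a generator of a large extension. Our
contribution is the observation that, after one use of Cramer's rule, this count
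proves subspace evasiveness.

\subsubsection{Paper Structure}
Section~\ref{sec:poly} defines the polynomial and proves the intersection bound.
Section~\ref{sec:ses} sets the parameters and checks the running time.

\paragraph{Notation.}
We write $p$ for the characteristic of $\F_q$, which is given as $\F_p[t]$ modulo
an irreducible polynomial. Spans and dimensions are over $\F_q$ unless stated
otherwise. Following~\cite{BCC26}, a set $A$ is \emph{constructable} in time $T$ if
some bijection $\{1,\dots,|A|\}\to A$ can be evaluated in time $T$, preprocessing
included. It has a \emph{membership oracle} in time $T$ if its indicator function
can be evaluated in that time. All algorithms are deterministic.

\section{An Evasive Polynomial}\label{sec:poly}

Given integers $m\ge1$ and $d\ge2$, put
\[
M=d^m,\qquad E=M^{3M}.
\]
Let $K=\F_q(\alpha)$ be an extension of $\F_q$ of degree at least $E^M$. Let
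$\mu_0,\dots,\mu_{M-1}$ be the monomials in $X_1,\dots,X_m$ that have degree less
than $d$ in each variable, in lexicographic order. Define
\begin{equation}\label{eq:f}
f=\sum_{j=0}^{M-1}\theta_j\,\mu_j,\qquad\text{where }\theta_j=\alpha^{E^j}.
\end{equation}

\begin{theorem}\label{thm:core}
If $W\subseteq K$ is an $\F_q$-subspace with $\dim W<d$, then fewer than $d$
points $x\in W^m$ satisfy $f(x)\in W$.
\end{theorem}

\begin{proof}
Suppose that $x_1,\dots,x_d\in W^m$ are distinct and that each $f(x_i)$ lies
in $W$.

\medskip\noindent\emph{Step 1: Interpolation.}
The $d\times M$ matrix $(\mu_j(x_i))$ has rank $d$ over $K$. Indeed, fix $i$. For
each $i'\ne i$, choose a coordinate $t$ in which $x_{i'}$ differs from $x_i$ and
take the factor $X_t-x_{i',t}$. The product of these $d-1$ factors is a
$K$-linear combination of the $\mu_j$ that vanishes at every $x_{i'}$ but not at
$x_i$. So the column space contains every unit vector. Choose a set $J$ of $d$
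columns with
\[
\Delta:=\det\bigl(\mu_j(x_i)\bigr)_{1\le i\le d,\ j\in J}\ne0 .
\]

\medskip\noindent\emph{Step 2: Cramer's rule.}
Let $Z$ consist of a basis of $W$ together with the $\theta_j$ for $j\notin J$.
Then $|Z|\le(d-1)+(M-d)=M-1$. Let $V_D\subseteq K$ be the $\F_q$-span of all
monomials of total degree at most $D$ in the elements of $Z$. Thus
\[
V_D\cdot V_{D'}\subseteq V_{D+D'}\qquad\text{and}\qquad \dim V_D\le(D+1)^{M-1}.
\]
Since $W\subseteq V_1$ and $\deg\mu_j\le m(d-1)\le M-1$, every $\mu_j(x_i)$ lies
in $V_{M-1}$. Regard
\[
\sum_{j\in J}\mu_j(x_i)\,\theta_j\;=\;f(x_i)-\sum_{j\notin J}\mu_j(x_i)\,\theta_j
\qquad(1\le i\le d)
\]
as a linear system for $(\theta_j)_{j\in J}$. Its coefficients and right-hand
sides lie in $V_M$. For $j\in J$, Cramer's rule writes $\Delta\theta_j$ as a
$d\times d$ determinant with entries in $V_M$, so $\Delta\theta_j\in V_{dM}$. For
$j\notin J$ the same conclusion holds, because $\Delta\in V_{d(M-1)}$ and
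$\theta_j\in V_1$. As $d\le M$, we obtain
\begin{equation}\label{eq:small}
\Delta,\ \Delta\theta_0,\ \dots,\ \Delta\theta_{M-1}\ \in\ V_{M^2}.
\end{equation}

\medskip\noindent\emph{Step 3: Counting.}
For $0\le k<E^M$, write $k=\sum_{j=0}^{M-1}k_jE^j$ with digits $0\le k_j\le E-1$.
By \eqref{eq:small},
\[
\Delta^{M(E-1)}\alpha^k\;=\;\prod_{j=0}^{M-1}(\Delta\theta_j)^{k_j}\,\Delta^{E-1-k_j}
\ \in\ V_{M^3(E-1)} .
\]
These $E^M$ elements are linearly independent over $\F_q$, because $\Delta\ne0$
and $\alpha$ has degree at least $E^M$. Therefore
\[
E^M\;\le\;\dim V_{M^3(E-1)}\;\le\;(M^3E)^{M-1}\;=\;E^M/M^3,
\]
which is a contradiction.
\end{proof}

\section{Explicit Subspace Evasive Sets}\label{sec:ses}

To compute in $K$ we need an irreducible polynomial of the right degree.

\begin{theorem}[Shoup~\cite{Sho90}]\label{thm:shoup}
Given $\F_q$ and $N$, an irreducible polynomial of degree $N$ over $\F_q$ can be
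found deterministically in time $\sqrt p\cdot\poly(N,\log q)$.
\end{theorem}

\begin{theorem}\label{thm:main}
For every integer $r\ge1$ and every $\eps\in(0,1)$ there is an $n_0=n_0(r,\eps)$
with the following property. For all $n\ge n_0$ and all prime powers $q$, there
is an $(r,c)$ subspace evasive set $A\subseteq\F_q^n$ with
\[
|A|\ge q^{(1-\eps)n}\qquad\text{and}\qquad
c=(r+1)\bigl(\lceil1/\eps\rceil+1\bigr)\le 6r/\eps .
\]
The set $A$ is constructable, and has a membership oracle, in time
$O(p)+\poly(n,\log q)$, where the implied constants are absolute.
\end{theorem}

\begin{proof}
Let $m=\lceil1/\eps\rceil$ and $d=c+1$, take $M$ and $E$ as in
Section~\ref{sec:poly}, and set $n_0=(m+1)E^M$. Let $K=\F_q(\alpha)$ have degree
$N=\lfloor n/(m+1)\rfloor\ge E^M$. Using the basis $1,\alpha,\dots,\alpha^{N-1}$
and padding with zeros, identify $K^{m+1}$ with a subspace of $\F_q^n$. With $f$
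as in \eqref{eq:f}, let
\[
A=\{(x,f(x)) : x\in K^m\}.
\]

\emph{Size.} We have $|A|=q^{mN}$. Since $n\ge n_0\ge(m+1)m^2$,
\[
n-mN\;\le\;N+m\;\le\;\frac{n}{m+1}+\frac{n}{m(m+1)}\;=\;\frac nm\;\le\;\eps n .
\]

\emph{Evasiveness.} Let $U\subseteq\F_q^n$ be an affine subspace with
$\dim U\le r$. Then $U\cap K^{m+1}$ lies in the $\F_q$-span of $r+1$ vectors of
$K^{m+1}$. Let $W\subseteq K$ be the $\F_q$-span of their $(r+1)(m+1)=c$
coordinates. Then $A\cap U\subseteq W^{m+1}$ and $\dim W<d$, so
Theorem~\ref{thm:core} gives $|A\cap U|\le d-1=c$.

\emph{Running time.} Theorem~\ref{thm:shoup} constructs $K$ in time
$\sqrt p\cdot\poly(n,\log q)\le p+\poly(n,\log q)$. Each $\theta_j$ is one of the
basis vectors of $K$, and $f$ has $M\le n$ terms, each of degree less than $M$.
So $f$ can be evaluated in time $\poly(n,\log q)$. One evaluation computes the
bijection $x\mapsto(x,f(x))$, where the index is read in base $q$ as an element
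of $K^m$. One evaluation also tests membership: check that the padding is zero
and that the last $K$-coordinate equals $f$ of the first $m$.
\end{proof}

\begin{remark}
Section~4 of~\cite{BCC26} states the main theorem in three forms, with the
following running times:
\begin{itemize}
\item $O_{q,r,\eps}(1)\poly(n)$ for fixed $q$;
\item $n^{O_C(rc)}$ for $q\le n^C$;
\item $\max(r,q)^{O(r^3/\eps)}+\poly(n,r,\log q)$ for infinitely many $n$, with
$c=O(r^2/\eps)$.
\end{itemize}
Since $p\le q$ and linear subspaces are affine, Theorem~\ref{thm:main} implies
all three.
\end{remark}

\section*{AI Methodology}
The construction, the proof and the text of this note were produced by an AI
model, which had no access to the unpublished argument announced
in~\cite{BCC26}.

\end{document}
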